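# Attainable versus forbidden spectral dimensions in networks and composite structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** "Can one hear the shape of a drum?" (Mark Kac, 1966). For networks, a prior question is which sounds are possible at all. Modular assembly is known to separate the spectral dimension from the Fiedler dimension. Here we determine, up to constant factors, every distribution of slow Laplacian modes that a connected unweighted network can have. One inequality describes them all, and each is produced by a hierarchical composite of maximum degree four. This gives the exact extent of dimension decoupling and classifies all hierarchies of effective dimensions.

---

Two exponents summarize slow relaxation on a network of $N$ nodes. The spectral dimension $d_s$ describes the density of small Laplacian eigenvalues. The Fiedler dimension $d_g$ describes the equilibration time, $\tau_{\rm eq}\sim N^{2/d_g}$.

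Grimaldi *et al.* [1] showed that the two differ in bundled networks, where each node of a base carries a copy of a fiber. Perturbation theory gave them the rule

$$d_g=2\,\frac{d_{f,f}+d_{f,b}}{d_{f,f}+2d_{f,b}/d_{g,b}},\tag{1}$$

where $d_{f,f}$ and $d_{f,b}$ are the fractal dimensions of fiber and base, and $d_{g,b}$ is the Fiedler dimension of the base. Grimaldi, Gabrielli and Villegas [2] then obtained a non-perturbative series law for the gap of a bundle and treated small-world components. Both works concern two-level architectures. Both leave open which hierarchies of dimensions or relaxation times more general networks can produce.

Related inverse problems have been studied. Arbitrary edge weights allow any Laplacian spectrum [3]. For unweighted graphs, $d_s$ alone can be tuned [4], and Barlow determined the possible volume and walk exponents of homogeneous graphs [5]. These results do not say how the different time scales of one unweighted network constrain each other.

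Here we find the complete constraint. It holds for every connected network, with no assumption on degrees, modularity or scaling. Conversely, every mode distribution that obeys it is realized by an explicit hierarchical composite. Full proofs are in the Supplemental Material (SM).

**Counting slow modes in elementary and composite networks.** A network is a finite, connected, simple, unweighted graph. Let $0=\lambda_0<\lambda_1\le\dots\le\lambda_{N-1}$ be the eigenvalues of $\hat L=\hat D-\hat A$. Put $\tau_k=1/\lambda_k$, so that $\tau_{\rm eq}=\tau_1$, and let

$$\mathcal N(t)=\#\{k\ge1:\tau_k\ge t\}.$$

A *profile* of size $N$ is a candidate for this function: a nonincreasing map $M:[1,\infty)\to\{0,1,\dots,N\}$ that vanishes for large $t$. A network *realizes $M$ within a factor $C$* if it has between $N/C$ and $CN$ nodes and

$$\mathcal N(Ct)\le C M(t),\qquad M(Ct)\le C\,\mathcal N(t)\qquad(t\ge1).\tag{2}$$

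This fixes both the integrated density of slow modes and the equilibration time up to constants.

The useful quantity is the mode count relative to that of a chain,

$$H(t)=\frac{\sqrt t\,M(t)}{N}.\tag{3}$$

For $K\ge2$, a *$K$-drop* is an interval $(u,v)$ with $H(u)>0$ and $H(u)\ge KH(v)$. A profile is *$K$-admissible* if, for every $s\ge1$ and every family of disjoint $K$-drops $(u_i,v_i)\subset[s,\infty)$,

$$\boxed{\ \sum_i H(u_i)^2\le K\,H(s).\ }\tag{4}$$

The condition weakens as $K$ grows.

**Homogeneous networks and bottlenecks.** A homogeneous network has $H(t)\asymp t^{-(d_s-1)/2}$ up to its cutoff. Thus $H$ is of order one for a chain, and it decreases for higher-dimensional lattices and fractals.

A bottleneck lets $H$ rise again. Join two equal cubic lattices by a chain of $\ell$ nodes. Then $\tau_{\rm eq}\asymp N\ell$, so $H(\tau_{\rm eq})^2\asymp\ell/N$. The chain also has modes of its own, which keep $H\gtrsim\ell/N$ at all earlier times. Equation (4) says that every network pays this price, and that the prices of separate drops add.

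**The limits of dimension decoupling.**

**Theorem 1.** *There are universal constants $K_0$ and $c$ with the following properties.*

*(a) The profile $M=\mathcal N$ of every network is $K_0$-admissible.*

*(b) Every $K$-admissible profile is realized within a factor $K^c$ by a network of maximum degree at most four.*

*(c) A profile realized by some network within a factor $C\ge2$ is $C^c$-admissible.*

A family of profiles is therefore realizable within a bounded factor if and only if it satisfies Eq. (4) with a bounded $K$. Part (a) comes from measuring the length of a network by shortest tours in its resistance metric (SM, Secs. S1–S4). The networks in (b) are iterated bundles of wires whose nodes are replaced by expanders (Sec. S5). Part (c) is proved in Sec. S6.

A single drop that ends beyond $\tau_{\rm eq}$ gives, for every network,

$$H(t)^2\le K_0H(s)\qquad(1\le s\le t).\tag{5}$$

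Taking $t=\tau_{\rm eq}$ gives

$$\tau_{\rm eq}\le K_0\,N\sqrt s\,\mathcal N(s)\qquad(1\le s\le\tau_{\rm eq}).\tag{6}$$

The case $t=s$ of Eq. (5), $H\le K_0$, is the known estimate $\lambda_k\gtrsim k^2/N^2$ [6]. For bounded degrees, Eq. (6) also follows, with a logarithmic loss, from classical diameter bounds [7,8].

The sum in Eq. (4) is essential. Let $N=n^{n+1}$ and $M(t)=n^{n-1-i}$ for $n^{2i}\le t<n^{2i+2}$, $0\le i<n$, with $M=0$ afterwards. Then $n^{-2}\le H<n^{-1}$ on the support, so Eq. (5) holds with constant one. However, the $n$ drops $(n^{2i+2}/4,\,n^{2i+2})$ violate Eq. (4) for all $K<n/4$. These profiles cannot be realized within a bounded factor.

For exponents, the classification becomes simpler. Write

$$\tau_{\rm eq}=N^{x_g+o(1)},\qquad \mathcal N(N^x)=N^{\varphi(x)+o(1)}\quad(0<x<x_g),\tag{7}$$

where $x_g=2/d_g$. The effective dimension at time $N^x$ is $d(x)=-2\varphi'(x)$. Define

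$$I(x)=2-x-2\varphi(x).$$

If $\varphi$ is absolutely continuous and starts at one, then $I(x)=\int_0^x[d(y)-1]\,dy$ is the accumulated excess over one dimension.

**Theorem 2.** *Let $x_g>0$, and let $\varphi:(0,x_g)\to[0,1]$ be nonincreasing and right-continuous. Some sequence of networks with $N\to\infty$ satisfies Eq. (7) at all continuity points of $\varphi$ if and only if*

$$I(x)\ge\tfrac12 I(y)\qquad\text{for all }0<y\le x<x_g.\tag{8}$$

*The networks can then be chosen with maximum degree at most four.*

A network can thus give back at most half of the excess dimension it has accumulated. Every succession of plateaus that respects this halving rule occurs.

In particular, we obtain the exact range of the decoupling found in Ref. [1]. Say that the $d_s$-plateau *lasts until* $N^{x_p}$, with $x_p>0$, if $\mathcal N(N^x)=N^{1-d_sx/2+o(1)}$ for $0<x<x_p$.

**Corollary.** *A triple $(d_s,d_g,x_p)$ occurs if and only if*

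$$d_s\ge1,\qquad x_p\le\frac2{d_s},\qquad x_p\le\frac2{d_g}\le2-\frac{(d_s-1)\,x_p}{2}.\tag{9}$$

*Every such triple occurs with maximum degree at most four and with $\mathcal N(t)\asymp Nt^{-d_s/2}$ for $C\le t\le N^{x_p}/C$, where $C$ is universal. Hence $d_s$ is also the thermodynamic spectral dimension.*

Both statements are proved in Sec. S7.

For example, take a ring base of length $L$ with $d$-dimensional lattice fibers of side $L$. Here $x_p=2/(d+1)$, and Eq. (1) gives $2/d_g=(d+2)/(d+1)$. By Eq. (9), the same plateau is compatible with exactly the values

$$\frac{2}{d+1}\le\frac{2}{d_g}\le\frac{d+3}{d+1}.$$

If instead the plateau lasts as long as in a homogeneous network, $x_p=2/d_s$, the exact range is

$$\frac{2d_s}{d_s+1}\le d_g\le d_s.$$

There is also a direct consequence for Rouse dynamics. The relaxation modulus $G(t)=N^{-1}\sum_{k\ge1}e^{-t/\tau_k}$ is at least $\mathcal N(t)/(eN)$. Equation (6) therefore gives $\tau_{\rm eq}\le eK_0N^2\sqrt s\,G(s)$ for $1\le s\le\tau_{\rm eq}$. The modulus at any one intermediate time bounds the terminal time, whatever the architecture.

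**Outlook.** The effective dimensions of a network are free apart from one constraint, Eq. (4), and hierarchical composition uses all of that freedom. In particular, the slow spectrum of any network, including one with hubs, is reproduced within universal factors by a composite of maximum degree four.

The classification holds in the sense of Eq. (2). It does not prescribe individual eigenvalues, and the constants in our proofs are large. We have not determined what further restrictions follow from planarity or from a prescribed fractal dimension.

---

# Supplemental Material

## S1. Resistance and slow modes

Let $V$ be the node set, $\mathcal E(f)=\sum_{xy}(f(x)-f(y))^2$ the energy summed over edges, and $\|f\|^2=\sum_xf(x)^2$. Set $\tau_k=0$ for $k\ge N$. The min–max principle gives two rules, which also hold with edge conductances and node masses.

- **(U)** If $\|f\|^2\le t\,\mathcal E(f)$ on a subspace of codimension at most $n$, then $\tau_n\le t$.
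- **(L)** If $n\ge2$ nonzero functions with disjoint supports satisfy $\|f\|^2\ge t\,\mathcal E(f)$, then $\tau_{n-1}\ge t/2$.

The factor two in (L) arises because an edge meets at most two supports.

We use three standard facts about the effective resistance $R$.

1. It is a metric, bounded by the graph distance [9], and $|f(x)-f(y)|^2\le R(x,y)\,\mathcal E(f)$.
2. Eliminating the nodes outside $Y\subset V$ (Kron reduction) leaves conductances $c_{yy'}\ge0$ on $Y$. They give the same resistances, and their energy is that of the harmonic extension [10].
3. Foster's theorem [11] gives $\sum_{\{y,y'\}}c_{yy'}R(y,y')=|Y|-1$.

In Secs. S1–S4, all distances, diameters and closed balls $B$ refer to $R$. A set is *$\delta$-separated* if its mutual distances are at least $\delta$.

**Lemma 1.** *Give each $y\in Y$ a radius $\delta_y>0$. Suppose that $R(y,y')\ge\max(\delta_y,\delta_{y'})$ for $y\ne y'$, and that $\delta_y|B(y,\delta_y/64)|\ge\theta$ for all $y$. If $\tau_k<\theta/128$, then $|Y|\le2k+1$.*

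*Proof.* Suppose $|Y|\ge2k+2$. Let $h_y$ be the harmonic extension of the indicator of $y$ in $Y$, so that $\mathcal E(h_y)=\sum_{y'}c_{yy'}$. Foster's theorem gives $\sum_y\delta_y\mathcal E(h_y)<2|Y|$. Hence at least $k+1$ points have $\mathcal E(h_y)\le4/\delta_y$.

For these points, fact 1 gives $h_y\ge3/4$ on $B(y,\delta_y/64)$. The function $f_y=(h_y-\frac12)_+$ therefore satisfies $\|f_y\|^2\ge(\theta/64)\,\mathcal E(f_y)$. The supports are disjoint, since $h_y\ge0$ and $\sum_yh_y=1$. Rule (L) gives $\tau_k\ge\theta/128$, a contradiction. ∎

For upper bounds we use partitions that balance mass and diameter, in the spirit of Birman and Solomyak [12]. The *cost* of $U\subset V$ is $|U|\operatorname{diam}U$. Let $t_k$ be the smallest possible maximum cost in a partition of $V$ into at most $k$ cells. It is nonincreasing, and it vanishes exactly for $k\ge N$.

**Lemma 2.** $\tau_{2k-1}\le t_k$.

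*Proof.* Assume $k<N$, and ground one node in each cell of an optimal partition. The diagonal entry at $x$ of the inverse grounded Laplacian is the resistance from $x$ to ground. This is at most the diameter of the cell of $x$. The trace is thus at most $kt_k$, so at most $k-1$ eigenvalues of the inverse exceed $t_k$. Apply (U) to the grounded functions orthogonal to those eigenvectors. ∎

## S2. Tours and the length of a network

Let $\Lambda(k)$ be the maximum, over all $k$-tuples of nodes with repetition allowed, of the length of the shortest closed tour through them. It is nondecreasing, with $\Lambda(1)=0$ and $\Lambda(2)=2\operatorname{diam}V$. Using growth of length to control departures from one-dimensional geometry is an idea from Jones's travelling salesman theorem [13].

**Lemma 3.** *If $s\ge1$ and $\tau_j<s$, then $\Lambda(j)\le1300\,j\sqrt s$.*

*Proof.* Let $\delta=91\sqrt s$, and let $Y$ be a maximal $\delta$-separated set. If $|Y|\ge2$, a shortest graph path from $y$ to another point of $Y$ shows that $|B(y,\delta/64)|\ge\delta/64$. Lemma 1 with $\theta=\delta^2/64$ then gives $|Y|\le3j$.

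Every node is within $\delta$ of $Y$, and adjacent nodes are within distance one. By connectedness, $Y$ has a spanning tree with links of length at most $2\delta+1$. Traverse this tree twice, and visit any $j$ given nodes by detours. The total length is at most $6j(2\delta+1)+2j\delta\le1300j\sqrt s$. ∎

**Lemma 4.** *Let $X$ be $\delta$-separated and covered by $z$ sets of diameter at most $\rho$, where $\rho\ge\delta$. For every integer $i\ge1$,*

$$\delta|X|\le5(i+z)\rho+\Lambda(i+|X|)-\Lambda(i).$$

*Proof.* Assume $X\neq\emptyset$. Take a tuple $S$ attaining $\Lambda(i)$ and a shortest tour through the labelled disjoint union of $S$ and $X$. At least $|X|-i$ steps join two points of $X$, and each has length at least $\delta$.

Partition $X$ into at most $z$ groups of diameter at most $\rho$, and contract each group. The tour becomes a connected multigraph with even degrees and at most $i+z$ vertices. Fix a spanning tree. Delete cycles, including loops, from the other edges until those edges form a forest. What remains is connected, has even degrees, and has at most $2(i+z)$ edges.

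An Euler circuit of this multigraph lifts to a closed tour through $S$, with at most one extra jump of length $\le\rho$ per edge. Therefore

$$\Lambda(i)\le\Lambda(i+|X|)-\delta\,(|X|-3i-2z)+2(i+z)\rho.$$

Rearrange and use $\delta\le\rho$. ∎

## S3. Refinement of partitions

For $1\le k\le l$, define

$$P_k=\frac{k^2t_k}{N},\qquad a_k=\frac{k^2\tau_k}{N},\qquad D(k,l)=\sum_{\sigma\ge0}4^{-\sigma}\big[\Lambda(l)-\Lambda(\lceil2^{-\sigma}k\rceil)\big].$$

The quantity $D\ge0$ is a smoothed increment of length. It is nonincreasing in $k$ and nondecreasing in $l$.

Part (i) of the next lemma says that $P$ cannot grow substantially without new length. Part (ii) says that $P$ contracts unless there are slow modes or new length.

**Lemma 5.** *(i) With $C_1=16\cdot66^2$, for all $l\ge k$,*

$$P_l\le C_1\,[P_k+D(k,l)].$$

*(ii) For every $\varepsilon>0$ there is $A\ge1$, depending only on $\varepsilon$, such that for all $l\ge Ak$,*

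$$P_l\le\varepsilon P_k+A\,[a_k+D(k,l)].$$

*Proof.* Assume $k<N$, since otherwise $P_l=0$. For any $\mu>0$, a set of $n$ nodes can be cut into at most $1+n/\mu$ pieces of size at most $\lceil\mu\rceil$. Each piece is either a singleton, of cost zero, or has size at most $2\mu$. We call this *splitting at $\mu$*.

*Preparation.* Let $t$ be any number with $k^2t/N\ge P_k+D(k,l)$. Split an optimal partition for $t_k$ at $N/k$. This gives at most $2k$ cells, each of size at most $2N/k$ and cost at most $t$. For $\sigma\ge0$ put

$$m_\sigma=2\cdot4^{-\sigma}N/k,\qquad r_\sigma=4t/m_\sigma.$$

A cell has *class* $\sigma$ if its size lies in $(m_\sigma/4,m_\sigma]$. Its diameter is then at most $r_\sigma$. Let $z_\sigma$ be the number of these cells and $V_\sigma$ their union.

We first prove a packing bound. Let $q\ge1$ be an integer with $l\ge32qk$, and let each $X_\sigma\subset V_\sigma$ be $(r_\sigma/q)$-separated. Then

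$$\sum_\sigma|X_\sigma|<31qk.\tag{S1}$$

Otherwise, pass to subsets of total size exactly $31qk$. Lemma 4 with $i_\sigma=\lceil2^{-\sigma}k\rceil$ gives

$$|X_\sigma|\le5q(i_\sigma+z_\sigma)+\frac q{r_\sigma}\,[\Lambda(l)-\Lambda(i_\sigma)].$$

Sum over the at most $2k$ nonempty classes. We have $\sum i_\sigma\le4k$ and $\sum z_\sigma\le2k$. The last terms add up to at most $qND(k,l)/(2tk)\le qk/2$. The total is at most $30.5\,qk$, a contradiction.

*Proof of (i).* If $l<33k$, use $t_l\le t_k$. Otherwise take $k^2t/N=P_k+D(k,l)$ and $q=\lfloor l/(33k)\rfloor\ge l/(66k)$.

Choose maximal $(r_\sigma/q)$-separated sets $X_\sigma\subset V_\sigma$. Group the nodes of $V_\sigma$ by their nearest point of $X_\sigma$, and split each group at $m_\sigma/q$. By (S1) there are at most $31qk+2qk\le l$ pieces. Each costs at most $(2m_\sigma/q)(2r_\sigma/q)=16t/q^2$. This proves (i).

*Proof of (ii).* Let $q=4^p$, with the integer $p\ge1$ chosen below, and let $l\ge2^{13}qk$. Set

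$$k^2t/N=P_k+D(k,l)+2^{16}q^3a_k,\qquad\delta_\sigma=r_\sigma/q.$$

Call $x\in V_\sigma$ *heavy* if $|B(x,\delta_\sigma/256)|\ge m_\sigma/(256q^2)$, and *light* otherwise.

Cover the light nodes of $V_\sigma$ by balls of radius $\delta_\sigma/256$, centered at a maximal $(\delta_\sigma/256)$-separated subset of them. By (S1) with $256q$ in place of $q$,

$$\sum_\sigma\frac{q}{m_\sigma}\,\#\{\text{light nodes of }V_\sigma\}\le31k.$$

Splitting the light part of each cell at $m_\sigma/q$ thus gives at most $33k$ pieces, each of cost at most $8t/q$.

Now let $X_\sigma$ be a maximal $\delta_\sigma$-separated set of heavy nodes in $V_\sigma$. Group the heavy nodes of $V_\sigma$ by their nearest point of $X_\sigma$, and split at $m_\sigma$. This gives at most $2k+\sum|X_\sigma|$ pieces, each of cost at most $16t/q$. We claim that

$$\sum_\sigma|X_\sigma|\le(p+2)(4k+1).\tag{S2}$$

Consider only the classes in one residue class modulo $p+2$. Then $\sigma<\sigma'$ implies $r_\sigma\le\delta_{\sigma'}/16$. Say that $x\in X_\sigma$ *blocks* $x'\in X_{\sigma'}$ if

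$$\sigma<\sigma'\quad\text{and}\quad R(x,x')\le\delta_{\sigma'}/4+r_\sigma.$$

The unblocked points satisfy Lemma 1 with radii $\delta_\sigma/4$ and $\theta=t/(256q^3)>128\tau_k$. There are thus at most $2k+1$ of them.

For each blocked point, choose a blocker of the largest possible class, and assign to the point the cell containing that blocker. This assignment is injective. Indeed, suppose distinct points $x'\in X_{\sigma'}$ and $x''\in X_{\sigma''}$, with $\sigma'\le\sigma''$, receive the same cell of class $\sigma$. Then

$$R(x',x'')\le\delta_{\sigma''}/4+\delta_{\sigma'}/4+3r_\sigma\le\delta_{\sigma''}/4+7\delta_{\sigma'}/16.$$

If $\sigma'=\sigma''$, this contradicts separation. If $\sigma'<\sigma''$, then $x'$ blocks $x''$, which contradicts the maximality of $\sigma$. So at most $2k$ points are blocked. Summing over residue classes proves (S2).

Altogether there are at most $bk$ pieces, where $b=45+5p$. Hence

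$$P_{bk}\le16\,b^2\,4^{-p}\,\big[P_k+D(k,l)+2^{16}q^3a_k\big].$$

Since $bk\le l$, part (i) gives $P_l\le C_1[P_{bk}+D(k,l)]$. Choose $p$ so that $16C_1b^24^{-p}\le\varepsilon$, and then choose $A$ large enough. ∎

## S4. Every network is admissible: proof of Theorem 1(a)

Fix $\varepsilon=1/(4C_1)$ and the corresponding $A$ from Lemma 5. Let $K\ge8A$. Take a nonempty family of disjoint $K$-drops in $[s,\infty)$, numbered from the latest to the earliest. The family is finite, because $\mathcal N(u)\ge K\mathcal N(v)$ on each drop. Put

$$l_i=\lceil\mathcal N(u_i)/2\rceil,\qquad k_i=\mathcal N(v_i)+1,\qquad j=\mathcal N(s)+1\ge2.$$

Lemma 2 gives $t_{l_i}\ge u_i$, so

$$NH(u_i)^2\le4P_{l_i}.\tag{S3}$$

For $i\ge2$ we have $\mathcal N(v_i)\ge\mathcal N(u_{i-1})\ge l_{i-1}\ge1$. Thus $l_{i-1}<k_i\le2\mathcal N(v_i)$ and $l_i\ge Kk_i/4\ge2Ak_i$. Since $\tau_{k_i}<v_i$,

$$A\,a_{k_i}\le4AN H(v_i)^2\le16AK^{-2}P_{l_i}\le\tfrac14P_{l_i}.$$

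Apply Lemma 5(ii) to $(k_i,l_i)$ and Lemma 5(i) to $(l_{i-1},k_i)$. This yields

$$\tfrac34P_{l_i}\le\tfrac14P_{l_{i-1}}+(A+1)\,D(l_{i-1},l_i).\tag{S4}$$

Set $l_i=1$ for $i\le0$. Because $l_i\ge2l_{i-1}$ for $i\ge2$, we have $\lceil2^{-\sigma}l_{i-1}\rceil\ge l_{i-1-\sigma}$. All $l_i$ are at most $j$, so telescoping gives

$$\sum_{i\ge2}D(l_{i-1},l_i)\le\sum_{\sigma\ge0}4^{-\sigma}(\sigma+1)\,\Lambda(j)\le2\Lambda(j).$$

Also $P_1=\Lambda(2)/2$, so Lemma 5(i) gives $P_{l_1}\le2C_1\Lambda(j)$. Summing (S4) yields

$$\sum_iP_{l_i}\le(3C_1+4A+4)\,\Lambda(j).$$

Finally $\tau_j<s$, and Lemma 3 gives $\Lambda(j)\le2600\,NH(s)$. With (S3), this proves Eq. (4) for $K_0=10400\,(3C_1+4A+4)$. ∎

## S5. Hierarchical realization: proof of Theorem 1(b)

In this section, $C$ denotes quantities bounded by a universal power of $K$.

We use expanders in the following form. There is $\gamma>0$ such that, for every $m$, some graph on $m$ nodes with maximum degree at most three satisfies $\gamma\|f-\bar f\|^2\le\mathcal E(f)$, where $\bar f$ is the mean. Random cubic graphs give this for large even $m$ [14]. For large odd $m$ subdivide one edge, and for small $m$ use a path.

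If $M(1)=0$, an expander realizes $M$. Assume $M(1)\ge1$. Increasing $N$ to the next power of two preserves Eq. (4), so assume that $N$ is a power of two. A single drop in Eq. (4) shows that $H\le K$.

### S5.1 Rounding the profile

Let $\mu_i=M(4^i)$, and let $T$ be the last index with $\mu_T\ge1$. Put $n_{T+1}=1$, and define powers of two $n_T,n_{T-1},\dots,n_0$ in this order.

- **Up step.** If $i=T$ or $2n_{i+1}<\mu_i$, let $n_i$ be the least power of two exceeding $\mu_i$.
- **Down step.** If $n_{i+1}>K\mu_i$, let $n_i=n_{i+1}$.
- **Flat step.** Otherwise, let $n_i=2n_{i+1}$.

By induction, $\mu_i\le n_i\le2K\mu_i$ and $n_i\ge2$.

Put $g_i=2^in_i/N$, so that $H(4^i)\le g_i\le2K^2$. A flat step leaves $g$ unchanged. A down step halves it and has $g_i>KH(4^i)$. An up step has $g_i\le2H(4^i)$ and, if $i<T$, at least doubles $g$.

Fix $j$ and ignore the flat steps. The steps $i\ge j$ form alternating runs of up and down steps. Let $i$ be the last step of an up run. By geometric summation, that run and the next contribute at most $2g_i^2\le8H(4^i)^2$ to $\sum g^2$.

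Let $i'$ be the down step preceding the run. Then $H(4^i)\ge g_i/2\ge g_{i'}>KH(4^{i'})$, so $(4^i,4^{i'})$ is a $K$-drop. For the first run take $i'=T+1$, where $H$ vanishes. These drops are disjoint, so Eq. (4) gives

$$\sum_{i\ge j,\ i\text{ up or down}}g_i^2\le8Kg_j.\tag{S5}$$

### S5.2 An iterated bundle of wires

Call a level *active* if it is not a down step. An active level $i$ will have $n_i$ wires, each of resistance $R_i=4^in_i/N$. Start from a root and proceed from $i=T$ downwards.

- If $i$ is flat and $i+1$ is active, the wires of level $i$ are the halves of those of level $i+1$. This is consistent, since $R_i=R_{i+1}/2$.
- At every other active level, attach $n_i/n_{i+1}$ new wires by one end to the midpoint of each wire of the preceding active level. For $i=T$, attach them to the root.

Call a level, and its wires, *terminal* if its wires are not halved. Replace each half of a terminal wire by a chain of $R_i/2$ unit edges if $R_i\ge2$, and by one edge of conductance $2/R_i$ otherwise. All these numbers are integers. The result is a weighted tree $W$.

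We give $W$ two kinds of mass. The midpoint of each wire of the last active level receives a *principal* mass $N/n_0$. Each edge also gives both its endpoints an *auxiliary* mass equal to its conductance. A terminal wire of level $i$ thus contributes auxiliary mass at most

$$2R_i+\frac8{R_i}=\frac N{n_i}\,\omega_i,\qquad\omega_i=2g_i^2+8\cdot4^{-i}.$$

Each terminal level has the same $g$ as the latest up or down step at or before it. Distinct terminal levels correspond to distinct such steps. Hence (S5) gives

$$\sum_{i\ge j\text{ terminal}}g_i^2\le8Kg_j,\qquad\sum_{i\text{ terminal}}\omega_i\le C.\tag{S6}$$

The total mass therefore lies between $N$ and $CN$. Let $\tau_k^W$ be the relaxation times of $W$ with these masses.

### S5.3 The prescribed modes are present

On a wire of active level $i$, take the tent function that is zero at the ends, one at the midpoint, and linear in resistance. Extend it by constants to the subtrees hanging from the interior of the wire, and by zero elsewhere. Its energy is $4/R_i$.

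The wire carries principal mass $N/n_i$, located at or hanging from the midpoints of its terminal subwires in equal shares. The tent is at least $1/2$ on at least half of this mass. Its squared norm is thus at least $N/(8n_i)$.

The $n_i$ tents have disjoint supports, so (L) gives

$$\tau^W_{n_i-1}\ge4^i/64.\tag{S7}$$

This also holds at down steps, because there $n_i=n_{i+1}$.

### S5.4 There are few other slow modes

Fix $0\le j\le T+1$. Let $Z$ consist of:

- the root;
- the ends and midpoints of all wires of levels $\ge j$;
- every $2^j$-th node along the terminal wires of those levels that are chains.

Since $n_iR_i=Ng_i^2$, Eq. (S6) gives $|Z|\le(7+8K)n_j$. For $j=T+1$ we have $|Z|=1$. Let $f$ vanish on $Z$.

For active $i$, let $f_i$ assign to each principal mass the value of $f$ at the midpoint of its ancestor wire of level $i$. Norms of the $f_i$ refer to the principal masses.

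The midpoint of a wire is joined to its parent's midpoint, or to the root, by half of that wire. Let $i^+$ be the preceding active level, with $f_{i^+}=0$ when $i=T$. Then

$$\|f_i-f_{i^+}\|^2\le\frac N{n_i}\,\frac{R_i}2\,\mathcal E(f)\le4^i\mathcal E(f).$$

Since $f_i=0$ for $i\ge j$, summing a geometric series gives $\|f_i\|^2\le4^j\mathcal E(f)$ for all active $i$. In particular, the principal masses contribute at most $4^j\mathcal E(f)$ to $\|f\|^2$.

It remains to bound the auxiliary masses. On a terminal wire of level $i<j$,

$$f(x)^2\le2f(\text{midpoint})^2+R_i\,\mathcal E_{\rm wire}(f).$$

That level therefore contributes at most $\omega_i\,[2\|f_i\|^2+4^i\mathcal E(f)]\le3\omega_i4^j\mathcal E(f)$.

On a terminal wire of level $i\ge j$, either all nodes lie in $Z$, or the wire is a chain with zeros of $f$ at most $2^j$ apart. Together these wires contribute at most $2\cdot4^j\mathcal E(f)$.

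Using (S6) and (U), we conclude that

$$\tau^W_{|Z|}\le C\,4^j.\tag{S8}$$

### S5.5 Removing the weights

Replace each node of $W$, of mass $m\ge1$, by an expander on $\lceil m\rceil$ nodes. Replace each edge of conductance $w$ by $w$ unit edges between the corresponding expanders. The auxiliary masses allow all these edges to have distinct endpoints. The resulting network is simple and connected, has maximum degree at most four, and has between $N$ and $CN$ nodes.

Functions constant on each expander show that $\tau_k\ge\tau_k^W$.

Conversely, let $\bar f$ be the average of $f$ on each expander. Then $\|f-\bar f\|^2\le\gamma^{-1}\mathcal E(f)$. Because the connecting edges have distinct endpoints,

$$\mathcal E_W(\bar f)\le3\mathcal E(f)+3\|f-\bar f\|^2\le C\,\mathcal E(f).$$

Also $\|f\|^2\le2\|\bar f\|_W^2+\|f-\bar f\|^2$. Rule (U) gives $\tau_k\le C(\tau_k^W+1)$.

Equations (S7) and (S8) now give, for all $j\ge0$,

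$$\mathcal N(4^j/64)\ge\mu_j/2,\qquad\mathcal N(C4^j)\le C\mu_j.$$

For $j>T$, the second bound uses (S8) with $|Z|=1$. Monotonicity then yields Eq. (2). ∎

## S6. Stability: proof of Theorem 1(c)

Let $H$ refer to the profile, and $H'$ to a network realizing it within a factor $C$. For $t\ge1$, Eq. (2) gives

$$H(Ct)\le C^3H'(t),\qquad H'(Ct)\le C^3H(t).$$

In particular $H\le K_0C^3$, using $M\le N$ for $t<C$.

Let $K=8K_0C^{11}$, and take disjoint $K$-drops $(u,v)$ of $H$ in $[s,\infty)$. Group them by the window $[sC^{2p},sC^{2p+2})$ that contains $u$. The value $M(u)$ at least halves from one drop to the next. The sum of $H(u)^2$ over a window is therefore at most $2C^2$ times its first term.

The window $p=0$ contributes at most $2C^4H(s)^2\le2K_0C^7H(s)$.

In each other nonempty window, the first drop $(u,v)$ gives a $K_0$-drop $(u/C,Cv)$ of $H'$ in $[Cs,\infty)$. Number these first drops by increasing time. Then $C^2v_i\le C^2u_{i+1}\le u_{i+3}$, so the enlarged drops split into three disjoint families. By part (a), these windows contribute at most

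$$2C^2\cdot C^6\cdot3K_0H'(Cs)\le6K_0C^{11}H(s).$$

The total is at most $KH(s)$. ∎

## S7. Exponents: proofs of Theorem 2 and the Corollary

*Theorem 2.* Equation (7) means that $H(N^x)=N^{-I(x)/2+o(1)}$. Equation (5) then gives Eq. (8) at continuity points, and right-continuity extends it to all points.

Conversely, assume Eq. (8) and set $\varphi(0)=\varphi(0^+)$. Define

$$M(t)=\lfloor N^{\varphi(\log_Nt)}\rfloor\qquad(1\le t<N^{x_g}),$$

with $M=0$ afterwards. Let $\tilde H(t)=N^{-I(\log_Nt)/2}$. On the support of $M$ we have $\tilde H/2\le H\le\tilde H$, so

$$H(t)^2\le\tilde H(t)^2\le\tilde H(s)\le2H(s)\qquad(s\le t).\tag{S9}$$

There are at most $1+\log_2N$ disjoint drops, since $M$ at least halves on each. Thus $M$ is $K$-admissible with $K=2+2\log_2N$. Theorem 1(b) realizes it within a factor $(\log N)^{O(1)}$, which does not change the exponents at continuity points. ∎

*Corollary.* The bound $H\le K_0$ forces $d_s\ge1$. On the plateau $\mathcal N\ge1$, which forces $x_p\le2/d_s$ and $x_p\le x_g$. Equation (6) with $s=N^x$ and $x\uparrow x_p$ gives the last inequality in Eq. (9).

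Conversely, assume Eq. (9) and take

$$\varphi(x)=\begin{cases}1-d_sx/2,&0\le x<x_p,\\ \max(0,\ x_g-1-x/2),&x_p\le x<x_g.\end{cases}$$

By Eq. (9), this function is nonincreasing with values in $[0,1]$. We have $I(x)=(d_s-1)x$ on the first interval and $I(x)=\min(2-x,\,4-2x_g)$ on the second. Hence $I\le4-2x_g$ everywhere, and $I\ge2-x_g$ on the second interval. Since $I$ is nonnegative and nondecreasing on the first interval, Eq. (8) holds.

Define $M$ and $\tilde H$ as above. Now $\tilde H$ is first nonincreasing and then nondecreasing. Among disjoint $5$-drops, at most one ends at or after $N^{x_g}$. Along each of the others, $\tilde H$ falls by a factor of at least two. These drops therefore start on the nonincreasing branch, and their starting values of $\tilde H$ at least halve from one to the next.

By (S9), the sum in Eq. (4) is at most $(1+\frac43)\cdot2H(s)<5H(s)$. So $M$ is $5$-admissible, and Theorem 1(b) realizes it within a universal factor. ∎
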